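\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Approximate Nonnegative Rank of Summation Operators\\ on Intervals, Boxes and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N\times N$ triangular matrix of ones can be approximated entrywise, with a fixed error $\eps<1/2$, by a matrix of rank $O(\log^3N)$. The published lower bound has order $\log^2N$. We prove that $3$ is the correct exponent for the approximate nonnegative rank, which lies between $c\log^3N/\log\log N$ and $C\log^3N$. The lower bound extends to signed factorizations with bounded cancellation; for unrestricted factorizations the question remains open. We also obtain the exponent $2d+1$ for boxes in dimension $d$, and we determine the approximate nonnegative rank of the summation operator on every finite tree up to powers of its logarithm. As a consequence, private-coin protocols for comparing two $\ell$-bit integers need $(3-o(1))\log_2\ell$ bits.
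\end{abstract}

\section{Introduction}

Kashin, Malykhin and Ryutin \cite{KMR} studied how well characteristic functions of intervals and of boxes are approximated by subspaces of small dimension. For the uniform norm this is a question about the matrix
$$
\Delta_N(x,y):=\begin{cases}1,& y\le x,\\ 0,& y>x,\end{cases}\qquad 1\le x,y\le N,
$$
known as the summation operator or as the greater-than matrix. Let $\rk_\eps(A)$ be the least rank of a matrix whose entries differ from those of $A$ by at most $\eps$. Then
\begin{equation}\label{known}
c\log^2N\le \rk_{1/3}(\Delta_N)\le C\log^3N,
\end{equation}
see \cite{KMR}, and \cite{LS,ALSV} for the underlying general estimates. The lower bound comes from the trace norm. The additional logarithm in the upper bound is the price of a union bound in a random construction. The corresponding problem in $L_q$, $2<q<\infty$, was solved by Malykhin \cite{Ma}, but to our knowledge no improvement of (\ref{known}) has been published.

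The same gap occurs for the \emph{approximate nonnegative rank} $\rk^+_\eps(A)$. Here the approximating matrix has to be a sum of few nonnegative matrices of rank one. This quantity bounds private-coin communication complexity from below. It is also the least number of counters in a deterministic linear sketch whose updates and estimates have nonnegative coefficients; sketches of this kind go back to \cite{CM,GM}. Kol, Moran, Shpilka and Yehudayoff \cite{KMSY} related it to a linear program, the smooth rectangle bound. For $\Delta_N$ that bound is $O(\log^2N)$, so it does not reach the third logarithm either.

Our aim is to show that the third logarithm is necessary. For every fixed $\eps\in(0,1/2)$ we prove
$$
c(\eps)\,\frac{\log^3N}{\log\log N}\le\rk_\eps^+(\Delta_N)\le C(\eps)\log^3N .
$$
More generally, suppose that $\sum_{i\le n}u_i(x)v_i(y)$ approximates $\Delta_N$, that signs are allowed, and that $\sum_i|u_i(x)v_i(y)|\le K$ for all $x,y$. Theorem \ref{t:main} gives $n\ge c(\eps)K^{-4}\log^3N/\log\log N$ as long as $K\le c(\eps)\sqrt{\log N}$. Thus the exponent is $3$ whenever $K=(\log N)^{o(1)}$. We do not remove this restriction, and so we do not close the gap in (\ref{known}) itself.

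The proof rests on a distinction between large and small terms of a factorization. If all terms are small, the trace norm forces their number to be large. An entry to which large terms contribute substantially can be described by a short list of such terms. Among many diagonal blocks, two must then share a list, and this list reappears in the off-diagonal entries that join the two blocks. Counting of this kind is familiar from cover-free families \cite{EFF}.

The argument also gives a general inequality. A block triangular matrix with $M$ diagonal blocks, each of approximate factorization norm at least $\gamma$, has approximate nonnegative rank at least $\eps^{-2}\gamma^2\log M$, up to the square of the logarithm of this quantity and provided that $M$ is large. For blocks of size one, estimates of this form hold for the ordinary rank. They are due to Alon \cite{Al} in the diagonal case and to Milo \cite{Mi} in the triangular case. The new feature is that the factors $\gamma^2$ and $\log M$ multiply.

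Sections \ref{s:rep} and \ref{s:heavy} contain the tools. Upper and lower estimates are proved in Sections \ref{s:upper} and \ref{s:lower}. They are applied to intervals and boxes in Section \ref{s:boxes}, and to arbitrary trees in Section \ref{s:trees}. Section \ref{s:comm} treats communication complexity, and Section \ref{s:open} lists what remains open.

We write $\log$ for the logarithm to base $2$. The letters $c$ and $C$ stand for positive constants that may change from place to place. They are absolute unless a dependence is indicated.

\section{Representations and Trace Norms}\label{s:rep}

Let $X,Y$ be finite sets. For a real matrix $B$ on $X\times Y$ put $\|B\|_\infty:=\max|B(x,y)|$. A \emph{representation} of $B$ of \emph{length} $n$ is an identity
\begin{equation}\label{rep}
B(x,y)=\sum_{i=1}^n u_i(x)v_i(y),\qquad x\in X,\ y\in Y .
\end{equation}
Its \emph{size} is $\max_{x,y}\sum_i|u_i(x)v_i(y)|$. It is \emph{nonnegative} if all $u_i$ and $v_i$ are.

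The number $\rk_\eps(A)$ is the least length of a representation of some $B$ with $\|A-B\|_\infty\le\eps$. Admitting only representations of size at most $K$ defines $\rk_{\eps,K}(A)$, and admitting only nonnegative ones defines $\rk^+_\eps(A)$. If $A$ has entries in $[0,1]$ and $\eps\le1$, then
$$
\rk_\eps(A)\le\rk_{\eps,2}(A)\le\rk^+_\eps(A).
$$
These numbers do not increase when we pass to a submatrix, repeat rows or columns, or add zero rows. Moreover,
\begin{equation}\label{add}
\rk^+_{\eps_1+\eps_2}(A_1+A_2)\le\rk^+_{\eps_1}(A_1)+\rk^+_{\eps_2}(A_2).
\end{equation}
If no row is nonzero in both $A_1$ and $A_2$, then the error $\eps_1+\eps_2$ may be replaced by $\max\{\eps_1,\eps_2\}$.

Given probability vectors $p$ on $X$ and $q$ on $Y$, let $\|B\|_{p,q}$ be the trace norm of the matrix $\big(\sqrt{p(x)}\,B(x,y)\sqrt{q(y)}\big)$. Put
$$
\gamma_\delta(A):=\max_{p,q}\ \min\big\{\|B\|_{p,q}:\|A-B\|_\infty\le\delta\big\}.
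$$
This is the approximate factorization norm used in \cite{LS}, in the form that we need. If some entry of $A$ equals $1$, point masses show that $\gamma_\delta(A)\ge1-\delta$. The Cauchy--Schwarz inequality for the singular values gives, for $A$ with entries in $[0,1]$,
\begin{equation}\label{trivial}
\gamma_\delta(A)\le(1+\delta)\sqrt{\rk_\delta(A)} .
\end{equation}

We write $\scp{W}{B}:=\sum W(x,y)B(x,y)$. As is customary for triangular matrices (cf.\ \cite{KP}), we test against the $h\times h$ Hilbert matrix, given by $H(a,b):=1/(a-b)$ for $a\ne b$ and $H(a,a):=0$. Its operator norm is at most $\pi$ by Hilbert's inequality \cite{HLP}, and
\begin{equation}\label{Z}
Z_h:=\sum_{a>b}\frac1{a-b}\ge h(\ln h-1).
\end{equation}

\begin{prop}\label{p:gamma}
If $d,h\ge1$ and $\delta\le2^{-d-1}$, then $\gamma_\delta(\Delta_h^{\otimes d})\ge c(d)\log^d(2h)$.
\end{prop}

\begin{proof}
For $h<8$ use $\gamma_\delta\ge1-\delta$. Otherwise let $p,q$ be uniform and $\|B-\Delta_h^{\otimes d}\|_\infty\le\delta$. Then
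$$
(\pi h)^d\,\|B\|_{p,q}\ge\scp{H^{\otimes d}}{B}\ge Z_h^d-\delta(2Z_h)^d\ge Z_h^d/2 ,
$$
and (\ref{Z}) finishes the proof.
\end{proof}

\section{Heavy and Light Terms}\label{s:heavy}

For a real $z\ne0$ let $[z]$ be the power of two with $[z]\le|z|<2[z]$, and let $[0]:=0$. Fix $\theta>0$ and a representation (\ref{rep}). The \emph{mass} of the $i$-th term at $(x,y)$ is $[u_i(x)]\,[v_i(y)]$. Hence the absolute value of a term lies between its mass and four times its mass. The term is \emph{heavy} at $(x,y)$ if its mass exceeds $\theta$, and \emph{light} otherwise.

We first estimate the light part of a single term.

\begin{prop}\label{p:light}
Let $\lambda(x,y):=u(x)v(y)$ if $[u(x)]\,[v(y)]\le\theta$, and $\lambda(x,y):=0$ otherwise. Then, for all $p,q$,
$$
\|\lambda\|_{p,q}\le7\sqrt\theta\,\big(\|u\|_{L_1(p)}\|v\|_{L_1(q)}\big)^{1/2}.
$$
\end{prop}

\begin{proof}
Let $u^{(k)}$ be the restriction of $u$ to $\{[u]=2^k\}$, and define $v^{(l)}$ in the same way. With $k_0:=\lfloor\log\theta\rfloor$ we have
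$$
\lambda=\sum_{j\ge0}\ \sum_{k+l=k_0-j}u^{(k)}\otimes v^{(l)} .
$$
Since $|u^{(k)}|\le2^{k+1}$ and $|v^{(l)}|\le2^{l+1}$,
$$
\|u^{(k)}\otimes v^{(l)}\|_{p,q}=\|u^{(k)}\|_{L_2(p)}\|v^{(l)}\|_{L_2(q)}
\le2\cdot2^{(k+l)/2}\big(\|u^{(k)}\|_{L_1(p)}\|v^{(l)}\|_{L_1(q)}\big)^{1/2}.
$$
By the Cauchy--Schwarz inequality, the inner sum therefore has norm at most
$2\sqrt\theta\,2^{-j/2}(\|u\|_{L_1(p)}\|v\|_{L_1(q)})^{1/2}$. Finally, $2\sum_{j\ge0}2^{-j/2}<7$.
\end{proof}

Next we describe the heavy terms. Let the representation have length $n\ge1$ and size at most $K$, where $K\ge1$. After discarding zero terms and rescaling, we may and always do assume that $\max|u_i|=1$ for every $i$. Then $\max|v_i|\le K$. Fix $\delta\in(0,1]$ and an integer $m\ge1$, and let
$$
\theta:=\delta/m .
$$
A \emph{signature} is a set $\sigma$ of at most $m$ integer triples $(i,k,l)$, with distinct indices $i\in\{1,\dots,n\}$, such that
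$$
2^k\le1,\quad 2^l\le K,\quad 2^{k+l}>\theta\ \text{ for each triple},\qquad\text{and}\qquad\sum_{(i,k,l)\in\sigma}2^{k+l}>\delta .
$$
A row $x$ \emph{fits} a set of triples if $[u_i(x)]=2^k$ for each of them. A column $y$ fits it if $[v_i(y)]=2^l$ for each of them. Rows and columns are tested separately, and this is what the proofs below exploit.

\begin{prop}\label{p:sign}
\begin{enumerate}
\item If some terms that are heavy at $(x,y)$ have total mass greater than $\delta$ there, then $x$ and $y$ fit a signature whose indices are taken from these terms.
\item The number of signatures is at most $\Gamma:=(2nK^2m^2\delta^{-2})^m$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first assertion, take all the terms in question if there are at most $m$ of them, and any $m$ of them otherwise. In the latter case their mass exceeds $m\theta=\delta$.

For the second assertion, note that $\theta/K<2^k\le1$ and $\theta<2^l\le K$. So each of $k$ and $l$ takes at most $\lceil\log(K/\theta)\rceil\le Km/\delta$ values. There are thus at most $n(Km/\delta)^2$ triples, and at most $(n(Km/\delta)^2+1)^m\le\Gamma$ signatures.
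\end{proof}

\section{Upper Rank Estimates}\label{s:upper}

We call $E$ an \emph{equality matrix} if there are partially defined maps $f$ on $X$ and $g$ on $Y$ such that $E(x,y)=1$ when $f(x)$ and $g(y)$ are both defined and equal, and $E(x,y)=0$ otherwise. The following construction is the hashing of Cormode and Muthukrishnan \cite{CM}, combined with a union bound.

\begin{prop}\label{p:hash}
If $A$ is a sum of $s$ equality matrices on $X\times Y$ and $0<\eps\le1$, then
$$
\rk^+_\eps(A)\le C\eps^{-2}s^2\log(2|X||Y|).
$$
\end{prop}

\begin{proof}
Let $f_j,g_j$, $j\le s$, be the maps defining the equality matrices. Put $w:=\lceil2es/\eps\rceil$ and $R:=\lceil\eps^{-1}\log(2|X||Y|)\rceil$. For $j\le s$ and $r\le R$ choose independent uniformly random maps $\varphi_{jr}$ from the values of $f_j$ and $g_j$ to $\{1,\dots,w\}$. Define
$$
B(x,y):=\frac1R\sum_{j,r}\sum_{z=1}^w\mathbf 1\{\varphi_{jr}(f_j(x))=z\}\,\mathbf 1\{\varphi_{jr}(g_j(y))=z\},
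$$
where an indicator vanishes if its argument is undefined. This is a nonnegative representation of length $sRw$.

For fixed $x,y$ the variable $R\,(B-A)(x,y)$ is a sum of at most $sR$ independent Bernoulli variables with mean $1/w$. By Chernoff's bound it exceeds $\eps R$ with probability at most $(es/(w\eps))^{\eps R}\le(2|X||Y|)^{-1}$. Hence $\|B-A\|_\infty\le\eps$ with positive probability.
\end{proof}

\begin{cor}\label{c:upper}
If $N<2^s$, then $\Delta_N$ is a sum of $s$ equality matrices. For $N\ge2$ and $0<\eps\le1$,
$$
\rk^+_\eps(\Delta_N^{\otimes d})\le C(d)\,\eps^{-2}\log^{2d+1}N .
$$
\end{cor}

\begin{proof}
Write $x$ and $y-1$ with $s$ binary digits. We have $y\le x$ exactly when, for one and then only one $j$, the first $j-1$ digits agree and the $j$-th digits of $x$ and $y-1$ are $1$ and $0$, respectively. Each $j$ gives an equality matrix. Tensor products of equality matrices are equality matrices, so $\Delta_N^{\otimes d}$ is a sum of $s^d$ of them.
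\end{proof}

\section{Lower Rank Estimates}\label{s:lower}

We begin with the triangular matrix. Here signs are allowed, and so is every error below $1/2$.

\begin{thm}\label{t:main}
There is a constant $c_0>0$ with the following property. Let $0<\eps<1/2$ and $K\ge1$, and put $L:=\log N$ and $Q:=K/(1-2\eps)$. If $Q\le c_0\sqrt L$, then
$$
\rk_{\eps,K}(\Delta_N)\ge c_0\,\frac{L^3}{Q^4\log L}.
$$
\end{thm}

\begin{proof}
Since $Q\ge1$, both $L$ and $L/Q^2$ are as large as we wish once $c_0$ is small. Let $\|B-\Delta_N\|_\infty\le\eps$, and let $B$ have a representation of length $n$ and size at most $K$. We may assume $n\le L^3$. Put $\eta:=1-2\eps$ and
$$
\delta:=\frac\eta{16},\qquad \tau:=\lceil16Q\rceil,\qquad h:=2^{\lfloor L/(3\tau)\rfloor},\qquad m:=\Big\lfloor\frac{L}{18\tau\log L}\Big\rfloor,\qquad\theta:=\frac\delta m .
$$
For small $c_0$ we have
\begin{equation}\label{par}
m\ge\frac{cL}{Q\log L},\qquad \ln h-1\ge\frac{L}{100Q},\qquad 2nK^2m^2\delta^{-2}=512\,nQ^2m^2\le L^6 .
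\end{equation}
Consequently $\Gamma\le2^{L/(3\tau)}$ and $2h\Gamma\le2^{L/\tau}$.

\smallskip\noindent\emph{Step 1: removing the heavy terms.}
A \emph{staircase} of length $s$ consists of rows $x_1,\dots,x_s$ and columns $y_1,\dots,y_s$ such that $\Delta_N(x_a,y_b)=1$ for $a>b$ and $\Delta_N(x_a,y_b)=0$ for $a<b$. Nothing is required for $a=b$. We maintain a staircase together with a set $F$ of triples $(i,k,l)$, with distinct indices $i$, that all its rows and columns fit. The terms whose indices occur in $F$ are called \emph{frozen}. As the representation has size at most $K$,
\begin{equation}\label{frozen}
\sum_{(i,k,l)\in F}2^{k+l}\le K .
\end{equation}
At the start $x_a=y_a=a$ for $a\le N$, and $F$ is empty.

Suppose that the current length $s$ is at least $h$. Choose $\lfloor s/h\rfloor$ disjoint segments of $h$ consecutive positions. Call a segment \emph{good} if, for all $a,b$ in it, the heavy terms at $(x_a,y_b)$ that are not frozen have total mass at most $\delta$. If there is a good segment, we stop.

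Otherwise, by Proposition \ref{p:sign}, every segment contains positions $a,b$ such that $x_a$ and $y_b$ fit a signature without frozen indices. One signature $\sigma$ occurs in at least $s/(2h\Gamma)\ge s\,2^{-L/\tau}$ segments. From each of these segments keep the row $x_a$ and the column $y_b$. Listed in the order of the segments, they form a new staircase, and we add $\sigma$ to $F$.

After $j<\tau$ rounds the length is at least $2^{L-jL/\tau}\ge h$, so another round can be attempted. Each round increases the sum in (\ref{frozen}) by more than $\delta$, and $\tau\delta\ge K$. Hence $\tau$ rounds cannot all be completed, and we arrive at a good segment.

\smallskip\noindent\emph{Step 2: the trace norm.}
Regard $B$ on the good segment as an $h\times h$ matrix, and let $p,q$ be uniform. Write $B=B_1+B_2+B_3$. Here $B_1$ is the sum of the frozen terms, while $B_2$ and $B_3$ collect, entry by entry, the remaining heavy and light terms.

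For $a>b$ we have $B(x_a,y_b)-B(x_b,y_a)\ge\eta$, so $\scp HB\ge\eta Z_h$. Since the segment is good, $\|B_2\|_\infty\le4\delta=\eta/4$, and therefore $|\scp H{B_2}|\le\eta Z_h/2$. By (\ref{frozen}) we have $\|B_1\|_{p,q}\le4K$. Proposition \ref{p:light} and the Cauchy--Schwarz inequality give
$$
\|B_3\|_{p,q}\le7\sqrt{\theta n}\,\Big(\sum_i\|u_i\|_{L_1(p)}\|v_i\|_{L_1(q)}\Big)^{1/2}\le7\sqrt{\theta nK},
$$
because the sum in parentheses is an average of the numbers $\sum_i|u_i(x_a)v_i(y_b)|$. Together with (\ref{Z}) and (\ref{par}), these estimates yield
$$
\frac{\eta L}{200Q}\le\frac{\eta Z_h}{2h}\le\pi\big(4K+7\sqrt{\theta nK}\big).
$$
For small $c_0$ the term $4\pi K=4\pi\eta Q$ is at most half of the left-hand side. Since $\theta K=\eta^2Q/(16m)$, we obtain $n\ge c\,mL^2/Q^3$. The lower bound for $m$ in (\ref{par}) completes the proof.
\end{proof}

For nonnegative representations and small $\eps$, a single counting step is enough. It applies to general matrices, and it also gives the dependence on $\eps$. Let $A$ have entries in $[0,1]$, and let its rows and columns be split into nonempty sets $X_1,\dots,X_M$ and $Y_1,\dots,Y_M$. We call $A$ \emph{block triangular} if it vanishes on $X_I\times Y_J$ whenever $I<J$. Its restriction to $X_I\times Y_I$ is denoted by $A_I$.

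\begin{prop}\label{p:block}
Let $A$ be block triangular with $M$ blocks, let $0<\eps\le1$, and suppose that $\gamma_{5\eps}(A_I)\ge\gamma>0$ for all $I$. Put $n:=\rk_\eps^+(A)$. If an integer $m\ge1$ satisfies $M\ge2(8nm^2\eps^{-2})^m$, then
$$
n\log(4n/\eps)\ge\frac{\gamma^2m}{441\,\eps^2}.
$$
\end{prop}

\begin{proof}
Take $B$ with $\|A-B\|_\infty\le\eps$ and a nonnegative representation of length $n$. Note that $n\ge1$ because $\gamma>0$. We use Section \ref{s:heavy} with $K=2$, $\delta=\eps$ and $\theta=\eps/m$. Then $\Gamma=(8nm^2\eps^{-2})^m\le M/2$.

Call $I$ \emph{bad} if the heavy terms have total mass greater than $\eps$ at some point of $X_I\times Y_I$. The row and the column of this point fit a signature. Two bad indices $I<J$ cannot have the same signature. Indeed, the row from $X_I$ and the column from $Y_J$ would both fit it, and so $B$ would exceed $\eps$ at a point where $A$ vanishes. Thus the set $G$ of indices that are not bad satisfies $|G|\ge M/2\ge1/\eps$.

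Let $I\in G$. Deleting the heavy terms changes the entries of $B$ on $X_I\times Y_I$ by at most $4\eps$, so the light part is within $5\eps$ of $A_I$. Choose $p_I,q_I$ attaining $\gamma_{5\eps}(A_I)$, and set
$$
a_{iI}:=\|u_i\|_{L_1(p_I)}\le1,\qquad b_{iI}:=\|v_i\|_{L_1(q_I)}\le2,\qquad z_{iI}:=\sqrt{a_{iI}b_{iI}} .
$$
Proposition \ref{p:light} gives
\begin{equation}\label{eachblock}
\gamma\le7\sqrt\theta\,\sum_iz_{iI},\qquad I\in G .
\end{equation}
The sum $\sum_ia_{iI}b_{iJ}$ is an average of $B$ over $X_I\times Y_J$. It is at most $\eps$ for $I<J$, and at most $2$ for $I=J$.

We now add (\ref{eachblock}) over $I\in G$. The pairs $(i,I)$ with $z_{iI}^2\le\eps/n$ contribute at most $|G|\sqrt{n\eps}$ to $\sum_{i,I}z_{iI}$. For all other pairs the ratio $r_{iI}:=\sqrt{a_{iI}/b_{iI}}$ lies between $\frac12\sqrt{\eps/n}$ and $\sqrt{n/\eps}$. For each $i$ we can therefore divide the corresponding indices $I$ into at most $\Lambda:=\log(4n/\eps)$ classes, on each of which $r_{iI}$ varies by a factor of at most $2$.

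If $I,J$ belong to the same class $D$, then $a_{iI}b_{iJ}=z_{iI}z_{iJ}\,r_{iI}/r_{iJ}\ge z_{iI}z_{iJ}/2$. Hence
$$
\Big(\sum_{I\in D}z_{iI}\Big)^2\le\sum_{I\in D}a_{iI}b_{iI}+4\sum_{I,J\in D,\ I<J}a_{iI}b_{iJ}.
$$
Summed over all $i$ and all classes, the right-hand side is at most $2|G|+2\eps|G|^2\le4\eps|G|^2$. There are at most $n\Lambda$ classes altogether, so the Cauchy--Schwarz inequality shows that
$$
\sum_{I\in G}\sum_iz_{iI}\le|G|\sqrt{n\eps}+2|G|\sqrt{n\Lambda\eps}\le3|G|\sqrt{n\Lambda\eps}.
$$
By (\ref{eachblock}) we get $\gamma\le21\sqrt{\theta n\Lambda\eps}$, which is the assertion.
\end{proof}

\begin{thm}\label{t:block}
Let $A$ be block triangular with $M\ge2$ blocks, let $0<\eps\le1/10$, and suppose that $\gamma_{5\eps}(A_I)\ge\gamma\ge1/2$ for all $I$. Put $\rho:=\eps^{-2}\gamma^2\log M$. If $M\ge\rho^7$, then
$$
\rk^+_\eps(A)\ge c\,\frac{\rho}{\log^2\rho}.
$$
\end{thm}

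\begin{proof}
We may assume $n:=\rk_\eps^+(A)\le\rho$. The hypotheses imply $\rho\ge25$, $\eps^{-2}\le4\rho$ and $\log M\le\rho$. Let $m:=\lfloor\log M/(7\log\rho)\rfloor$, so that $1\le m\le\rho$. Then $8nm^2\eps^{-2}\le32\rho^4\le\rho^6$, and $2\rho^{6m}\le\rho^{7m}\le M$. Thus Proposition \ref{p:block} applies. It remains to note that $m\ge\log M/(14\log\rho)$ and $\log(4n/\eps)\le3\log\rho$.
\end{proof}

\section{Intervals and Boxes}\label{s:boxes}

The rows of $\Delta_N^{\otimes d}$ are the characteristic functions of the boxes $\{y:y_j\le x_j\text{ for all }j\}$ in the grid $\{1,\dots,N\}^d$.

\begin{thm}\label{t:boxes}
\begin{enumerate}
\item For $0<\eps<1/2$ and $N\ge4$,
$$
c(\eps)\,\frac{\log^3N}{\log\log N}\le\rk^+_\eps(\Delta_N)\le C\eps^{-2}\log^3N .
$$
\item For $d\ge1$, $N\ge N_0(d)$ and $N^{-1/30}\le\eps\le2^{-d}/10$,
$$
c(d)\,\frac{\eps^{-2}\log^{2d+1}N}{\log^2(\eps^{-1}\log N)}\le\rk^+_\eps(\Delta_N^{\otimes d})\le C(d)\,\eps^{-2}\log^{2d+1}N .
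$$
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are Corollary \ref{c:upper}. The first lower bound is Theorem \ref{t:main} with $K=2$. The finitely many $N$ excluded there are covered by decreasing $c(\eps)$, since the rank is at least $1$.

For the second lower bound put $M:=h:=\lfloor\sqrt N\rfloor$. Take consecutive intervals $U_1,\dots,U_M$ of length $h$, and let $X_I:=Y_I:=U_I^d$. The resulting submatrix is block triangular, and its diagonal blocks are $\Delta_h^{\otimes d}$. By Proposition \ref{p:gamma} we may take $\gamma=c(d)\log^dN$. Then $\rho$ has the order $\eps^{-2}\log^{2d+1}N$. As $\eps^{-14}\le N^{7/15}$, the condition $M\ge\rho^7$ holds for large $N$, and Theorem \ref{t:block} applies.
\end{proof}

\begin{rem}
Let $z$ be a vector of frequencies on the grid. A representation (\ref{rep}) defines a sketch: one stores the $n$ counters $\sum_yv_i(y)z(y)$, and estimates the sum of $z$ over the box with corner $x$ by combining them with the coefficients $u_i(x)$. The error is at most $\eps\|z\|_1$ for all $z$ and $x$ exactly when $\|B-\Delta_N^{\otimes d}\|_\infty\le\eps$. So dyadic hashing is nearly optimal among such sketches with nonnegative coefficients.
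\end{rem}

\section{Summation Operators on Trees}\label{s:trees}

Let $T$ be a finite rooted tree. We write $t\preceq s$ if $t$ lies on the path from the root to $s$, and $t\wedge s$ for the last common ancestor of $t$ and $s$. The summation operator on $T$ has the matrix
$$
A_T(t,s):=\mathbf 1\{t\preceq s\}.
$$
A \emph{subtree} is a nonempty connected set of vertices, and its root is its least element.

Lifshits and Linde \cite{LL} estimated the entropy numbers of weighted summation operators from below by packing disjoint order intervals into the tree, and from above by nets of comparable cardinality. We use this technique with subtrees in place of intervals. The subtrees are measured by the following variant of the Strahler number.

A \emph{comb of order} $k\ge1$ in a subtree $S$ consists of $2^k$ disjoint subtrees $S_1,\dots,S_{2^k}\subseteq S$ and vertices $t_1,\dots,t_{2^k}\in S$ such that, for every $s\in S_b$,
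$$
t_a\preceq s\quad\Longleftrightarrow\quad a\le b .
$$
Put $\Phi(S):=0$ if $|S|=1$. Otherwise let $\Phi(S)$ be the maximum of $k^2+\min_b\Phi(S_b)$ over all combs in $S$. The function $\Phi$ is monotone with respect to inclusion. Let $M(T,g)$ be the largest number of disjoint subtrees $S\subseteq T$ with $\Phi(S)\ge g$, and define
$$
\Psi(T):=\max_{0\le g\le\Phi(T)}(1+g)\log\big(2M(T,g)\big).
$$
We shall see that $\Psi(T)$ determines $\rk^+_\eps(A_T)$. The first step is to identify $\Phi$ as a lower bound for the square of the factorization norm.

\begin{prop}\label{p:treegamma}
Every subtree $S$ satisfies $\gamma_{1/4}(A_S)\ge c\sqrt{1+\Phi(S)}$.
\end{prop}

\begin{proof}
We first claim that for $h=2^k$, $k\ge1$, there is an $h\times h$ matrix $W$ with operator norm at most $1$ and zero row sums such that
\begin{equation}\label{W}
\scp W{\bar B}\ge c_1kh\qquad\text{whenever }|\bar B(a,b)-\mathbf 1\{a\le b\}|\le1/4\text{ for all }a,b .
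\end{equation}
Let $P$ be the orthogonal projection onto the constant vectors, and take $W:=-H(\mathrm{Id}-P)/\pi$. We have $\scp{-H}{\bar B}\ge Z_h/2$. The matrix $HP$ has rank one and norm at most $\pi$, so $|\scp{HP}{\bar B}|\le\frac54\pi h$. By (\ref{Z}) this proves (\ref{W}) for $k\ge30$. For $k<30$ take the matrix whose only nonzero row is the second one, equal to $(-1,1,0,\dots,0)/\sqrt2$, and decrease $c_1$.

Next we construct, for $0\le g\le\Phi(S)$, a probability vector $q$ on $S$ and finitely many triples $(t_j,p_j,f_j)$ with $t_j\in S$, $p_j\ge0$ and $f_j\in L_2(q)$, such that:
\begin{enumerate}
\item $\sum_jp_j\le g$;
\item each $f_j$ has mean zero, and $\|\sum_j\alpha_jf_j\|_{L_2(q)}^2\le\sum_j\alpha_j^2$ for all real $\alpha_j$;
\item $\sum_j\sqrt{p_j}\,\scp{B(t_j,\cdot)}{f_j}_{L_2(q)}\ge c_1g$ whenever $\|B-A_S\|_\infty\le1/4$.
\end{enumerate}
It suffices to treat $g=\Phi(S)$, because smaller values follow by scaling the $p_j$. We use induction on $|S|$; for $|S|=1$ take the empty family.

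Choose a comb of order $k$ attaining $\Phi(S)$, and put $h:=2^k$ and $g':=\Phi(S)-k^2$. Apply the induction hypothesis to every $S_b$ with the value $g'$, and let $q$ be the average of the resulting vectors $q_b$. Replace each of the resulting triples $(t,p,f)$ by $(t,p/h,\sqrt h\,f)$, where $f$ is extended by zero. The new triples have total weight at most $g'$, satisfy 2, and contribute at least $c_1g'$ to the sum in 3.

Now add the triples $(t_a,k^2/h,f_a)$ for $a\le h$, where the $t_a$ are the vertices of the comb and $f_a:=\sqrt h\,W(a,b)$ on $S_b$. These functions are constant on each $S_b$. They are therefore orthogonal to the previous ones, and 2 is preserved. Their contribution to 3 is $(k/h)\scp W{\bar B}$, where $\bar B(a,b)$ is the $q_b$-average of $B(t_a,\cdot)$. By (\ref{W}) it is at least $c_1k^2$, and the induction is complete.

Let $g=\Phi(S)>0$, and choose a probability vector $p$ with $g\,p(t)\ge\sum_{j:\,t_j=t}p_j$ for all $t$. The matrix $\big(\sqrt{p_j}\,B(t_j,s)\sqrt{q(s)}\big)_{j,s}$ has trace norm at most $\sqrt g\,\|B\|_{p,q}$. By 2 and 3 this trace norm is at least $c_1g$. Hence $\gamma_{1/4}(A_S)\ge c_1\sqrt g$. In addition, $\gamma_{1/4}(A_S)\ge3/4$ for every $S$.
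\end{proof}

For a forest $F$ we let $A_F$ be the direct sum of the matrices of its components. The next estimate uses a heavy path decomposition \cite{ST}, with $\Phi$ in the role of the weight.

\begin{prop}\label{p:forest}
Let $g\ge1$ and $0<\eps\le1$. If all components of a nonempty forest $F$ satisfy $\Phi\le g$, then
$$
\rk^+_\eps(A_F)\le C\eps^{-2}g\log^3(2g)\log(2|F|).
$$
\end{prop}

\begin{proof}
Let $F_v$ consist of $v$ and its descendants, and write $\Phi(v):=\Phi(F_v)$. Join each vertex that is not a leaf to one of its children with the largest value of $\Phi$. This partitions $F$ into paths. For such a path $P$, let $\Phi(P)$ be the value of $\Phi$ at its least vertex.

Suppose that $P$ contains an ancestor of $s$, possibly $s$ itself, and let $e(P,s)$ be the last one. If $s\in P$, define the \emph{drop} of $(P,s)$ to be $\Phi(P)+1$. Otherwise $s\in F_v$ for a child $v\notin P$ of $e(P,s)$, and the drop is $\Phi(P)-\Phi(v)$. In this case $F_v$ and the subtree of the child that lies in $P$ form a comb of order $1$. So every drop lies in $[1,g+1]$. We say that $(P,s)$ has \emph{class} $r\ge0$ if its drop lies in $[4^r,4^{r+1})$. There are $r_0\le C\log(2g)$ possible classes.

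Fix $r$, and mark on each path $P$ the vertices $e(P,s)$ for which $(P,s)$ has class $r$. We claim that $P$ has fewer than $2^k$ marked vertices, where $k:=2^{r+1}$. Otherwise list $2^k$ of them in order as $t_1,\dots,t_{2^k}$. Let $S_b$ be the corresponding subtree $F_v$, or $\{t_b\}$ if the mark came from $s\in P$. This is a comb of order $k$ with $\Phi(S_b)>\Phi(P)-4^{r+1}$ for all $b$. Since $k^2=4^{r+1}$, it contradicts the definition of $\Phi(P)$.

Write $A_F=\sum_rA_r$, where $A_r(t,s)=1$ exactly when $t\preceq s$ and the path $P$ through $t$ is such that $(P,s)$ has class $r$. Divide the paths, and with them the rows of $A_r$, into groups according to the value of $\lfloor\Phi(P)/4^r\rfloor$. There are at most $1+g/4^r$ groups.

For a given $s$, each group contains at most one path $P$ for which $(P,s)$ has class $r$. The reason is that every later path on the way to $s$ has value at most $\Phi(P)-4^r$. For $t\in P$, the relation $t\preceq s$ then means that the first marked vertex of $P$ at or after $t$ exists and does not come after $e(P,s)$. By Corollary \ref{c:upper}, with the name of $P$ added to the labels, the rows of one group thus form a sum of $2^{r+1}$ equality matrices.

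Apply Proposition \ref{p:hash} to each group with error $\eps/r_0$. The groups have disjoint rows, so
$$
\rk^+_{\eps/r_0}(A_r)\le C(1+g/4^r)\,4^r\,r_0^2\,\eps^{-2}\log(2|F|)\le Cg\,r_0^2\,\eps^{-2}\log(2|F|).
$$
Summing over $r$ by (\ref{add}) proves the proposition.
\end{proof}

\begin{thm}\label{t:trees}
Let $0<\eps\le1/20$. For every finite rooted tree $T$, with $\Psi:=\Psi(T)$,
$$
c(\eps)\,\frac{\Psi}{\log^2(2\Psi)}\le\rk^+_\eps(A_T)\le C\eps^{-2}\,\Psi\log^6(2\Psi).
$$
\end{thm}

\begin{proof}
\emph{Upper bound.} We consider sets $V\subseteq T$ that contain the root and are closed under $\wedge$, and regard them as trees with the induced order. To a subtree $S$ of $V$ associate the subtree $\hat S$ of $T$ obtained by joining its vertices. Because $V$ is closed under $\wedge$, disjoint subtrees of $V$ give disjoint subtrees of $T$. Combs are carried to combs, so $\Phi(\hat S)\ge\Phi(S)$ by induction. Hence $M(V,g)\le M(T,g)$.

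Given $V$ and $g\ge1$, cut $V$ into pieces as follows. As long as possible, choose a vertex of greatest depth whose remaining descendants, together with the vertex itself, form a subtree with $\Phi\ge g$, and remove this subtree. What is left at the end, if anything, is one more piece. Let $R$ be the set of roots of the pieces, and let $r(s)$ be the root of the piece containing $s$. Then $|R|\le M(T,g)+1$, and all components of the forest $F:=V\setminus R$ satisfy $\Phi<g$. Extending $A_F$ by zeros, we have
$$
A_V(t,s)=\mathbf 1\{t\preceq r(s)\}+A_F(t,s).
$$

Let $V'$ be the closure of $R$ under $\wedge$, so that $|V'|\le2|R|$. If $t$ precedes some elements of $R$, their last common ancestor lies in $V'$ and precedes the same elements of $R$ as $t$ does. Therefore the first summand arises from $A_{V'}$ by selecting and repeating rows and columns and by adding zero rows. By (\ref{add}) and Proposition \ref{p:forest},
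\begin{equation}\label{step}
\rk^+_{\eps_1+\eps_2}(A_V)\le\rk^+_{\eps_1}(A_{V'})+C\eps_2^{-2}g\log^3(2g)\log(2|V|).
\end{equation}

Start from $V_0:=T$, and obtain $V_{k+1}$ from $V_k$ by this procedure with $g=2^k$. Do so for $0\le k\le k_0$, where $k_0$ is the least nonnegative integer with $2^{k_0}>\Phi(T)$. The last set consists of the root alone. We have $\log(2|V_0|)\le\Psi$, since $M(T,0)=|T|$. For $1\le k\le k_0$ we have $|V_k|\le4M(T,2^{k-1})$, and hence $2^k\log(2|V_k|)\le C\Psi$. Moreover $k_0+1\le C\log(2\Psi)$. Using (\ref{step}) with $\eps_2=\eps/(k_0+1)$ at every step gives the upper bound.

\emph{Lower bound.} Let $g$ attain the maximum that defines $\Psi$, and put $M:=M(T,g)$. Take disjoint subtrees $S_1,\dots,S_M$ with $\Phi(S_I)\ge g$, numbered so that the depths of their roots do not increase. Suppose that $I<J$ and that $t\preceq s$ for some $t\in S_I$ and $s\in S_J$. Then both roots are ancestors of $s$, and the root of $S_I$ lies between the root of $S_J$ and $s$. It would thus belong to $S_J$, which is impossible. So $X_I=Y_I=S_I$ defines a block triangular submatrix.

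By Proposition \ref{p:treegamma}, its diagonal blocks satisfy $\gamma_{5\eps}\ge\gamma_{1/4}\ge\gamma$, where $\gamma:=\max\{1/2,\,c\sqrt{1+g}\}$. Let $\rho:=\eps^{-2}\gamma^2\log M$. If $M\ge2$ and $M\ge\rho^7$, then $\rho$ is comparable to $\eps^{-2}\Psi$, and Theorem \ref{t:block} gives the assertion. Otherwise $\log(2M)\le C(\eps)\log(2\Psi)$. In that case (\ref{trivial}) yields
$$
\rk^+_\eps(A_T)\ge c(1+g)\ge c(\eps)\,\Psi/\log(2\Psi). \qedhere
$$
\end{proof}

\begin{rem}
Induction gives $\Phi(S)\le\log^2|S|$, because some subtree of a comb of order $k$ has at most $2^{-k}|S|$ vertices. Hence $\Psi(T)\le C\log^3(2|T|)$ for all trees, and a path attains this order.

Also, $\Phi(S)$ is at most twice the depth of $S$, because the last subtree of a comb of order $k$ starts at depth at least $2^k-1\ge k^2/2$. A complete binary tree of depth $h\ge1$ has $\Phi\ge h$, and it contains $2^{\lfloor h/2\rfloor}$ disjoint complete binary trees of depth $\lceil h/2\rceil$. So $\Psi$ has order $h^2$ in this case.
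\end{rem}

\section{An Application to Communication Complexity}\label{s:comm}

Suppose that two players hold $\ell$-bit integers $x$ and $y$ and have to decide whether $y\le x$. They use private random coins, and the transcript determines the answer. With error $\eps\in(0,1/2)$ the cost of this problem is $\Theta(\log\ell)$; see Nisan \cite{Ni} for the upper bound, and Viola \cite{Vi} for a lower bound that holds even with public coins. Krause's rank bound \cite{Kr} together with (\ref{known}) gives $2\log\ell-O(1)$ for $\eps=1/3$. Theorem \ref{t:boxes} raises the constant.

\begin{prop}
For $0<\eps<1/2$ and $\ell\ge2$, every private-coin protocol with error at most $\eps$ exchanges at least $3\log\ell-\log\log\ell-C(\eps)$ bits in the worst case.
\end{prop}

\begin{proof}
A protocol of cost $b$ has at most $2^b$ transcripts. The probability of each of them has the form $u(x)v(y)$ with $u,v\ge0$. Adding over the accepting transcripts, we get $2^b\ge\rk^+_\eps(\Delta_{2^\ell})\ge c(\eps)\,\ell^3/\log\ell$.
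\end{proof}

\section{Concluding Remarks and Open Problems}\label{s:open}

\noindent
(1) The order of the unrestricted rank $\rk_{1/3}(\Delta_N)$ is not determined here. Theorem \ref{t:main} shows what a better construction would require. If a matrix of rank $(\log N)^{3-\beta}$, $0<\beta\le1$, approximates $\Delta_N$, then each of its representations of that length has size at least $(\log N)^{\beta/4-o(1)}$. Our argument uses the size twice: to limit the number of rounds, and to bound the light part. We do not know how to avoid either use.

\medskip\noindent
(2) The two bounds in the first part of Theorem \ref{t:boxes} differ by a factor of order $\log\log N$. It arises because naming one term of a signature costs about $\log n$ bits. A loss of the same kind, the factor $\log(1/\eps)$, separates the bounds of \cite{Al,Mi} from the known constructions. We do not know whether it can be removed in our setting.

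\medskip\noindent
(3) It would be interesting to replace nonnegative factorizations by positive semidefinite ones. A signature would then have to describe eigenvectors rather than indices, and the count in Proposition \ref{p:sign} would no longer suffice.

\end{document}
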